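\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zpi}{\mathbb{Z}_\pi}
\newcommand{\kk}{\Bbbk}
\newcommand{\OKh}{\mathcal{H}_{odd}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[A short proof of mirror duality]{A short proof of mirror duality for odd and generalized Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lubawski and Putyra that mirror diagrams have dual generalized Khovanov complexes over the ring $\Z[X,Y,Z^{\pm1}]/(X^2=Y^2=1)$, and hence dual unified and odd Khovanov complexes. After a change of basis, each resolution carries a twisted exterior algebra. The duality is then the Hodge pairing, corrected by an involution that comes from a checkerboard coloring. The same argument reduces the three parameters to one, and it gives an explicit isomorphism between the complexes built from the two types of sign assignments.
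\end{abstract}

\maketitle

\section{Introduction}

The Jones polynomial of a mirror image is obtained by inverting the variable. Khovanov lifted this symmetry to his link homology: switching all crossings of a diagram replaces its complex with the dual one \cite[Section 7.3]{Kh}. Shumakovitch conjectured the same for the odd Khovanov homology of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}.

Both theories are specializations of Putyra's generalized Khovanov complex $C(D)$, which is defined over $\kk:=\Z[X,Y,Z^{\pm1}]/(X^2=Y^2=1)$ \cite{Pu}. Lubawski and Putyra settled the conjecture with the stronger statement
\begin{equation}\label{eq:main}
	C(D^!)\cong C(D)^*,
\end{equation}
where $D^!$ is the mirror diagram \cite[Theorem 5.9]{LP}. Their proof starts from an operation that reverses chronological cobordisms and exchanges $X$ with $Y$. To undo the exchange, they construct a \emph{splitting degree} on cobordisms and on modules, and decompose the complex with respect to it. They also point out that functoriality under link cobordisms would give another route to duality. Functoriality over $\Z[\pi]/(\pi^2-1)$ has since been proved by Migdail and Wehrli \cite{MW}, by checking the movie moves.

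In this paper we prove \eqref{eq:main} by linear algebra on a fixed diagram. We rescale the generators so that, up to units, a merge becomes a quotient map $p$ of twisted exterior algebras and a split becomes multiplication $s$ by a linear form. A complex assembled from these two maps is determined by its behavior on one kind of face of the cube, the \emph{ladybug}. Since $p$ and $s$ are adjoint up to a unit, $C(D)^*$ is such a complex for $D^!$. The argument needs no category of cobordisms, no new grading and no table of faces. Its only input is the definition of the complex.

There are two conventions for signs on ladybugs, called types X and Y in \cite{ORS}, and we shall see that the pairing interchanges them. So they have to be compared. The comparison in \cite[Lemma 2.4]{ORS} is known to be incomplete. The later proofs in \cite{Be,MW} go through Reidemeister invariance, and an isomorphism of odd complexes is then extracted from a homotopy equivalence by Smith normal form \cite[Lemma 13]{MW}. We write down an isomorphism over $\kk$ directly, by passing from variables on circles to variables on regions. We have not found this map in the literature.

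Several ingredients are borrowed. The exterior algebra model, the coboundary argument in Lemma~\ref{lem:rigid}, and the idea of comparing the two types by a checkerboard coloring come from \cite{ORS}. Ladybugs and their matchings are due to Lipshitz and Sarkar \cite{LS}. They are used for the odd theory in \cite{SSS}, where the twisted exterior algebra also appears. The exponent in our change of basis is a renormalization of the splitting degree of a generator \cite[Lemma 3.5]{LP}. The region variables imitate the passage from the Wirtinger presentation to the Dehn presentation.

\subsection*{Organization of the paper}
Section~\ref{sec:defs} recalls the complex, and Section~\ref{sec:basis} rewrites it in the new basis. In Section~\ref{sec:signs} we show that the complexes of the resulting form are all isomorphic. The reduction of parameters and the duality theorem are deduced in Section~\ref{sec:appl}.

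\section{Basic definitions}\label{sec:defs}

\subsection{The chronological TQFT}
Put $\pi:=XY$, so that $\pi^2=1$. Let $A:=\kk v_+\oplus\kk v_-$. Omitting tensor signs, define a merge $m$, a split $\Delta$ and a twist $\tau$ by
\begin{equation}\label{eq:tqft}
\begin{aligned}
	m\colon\quad& v_+v_+\mapsto v_+,\quad v_+v_-\mapsto v_-,\quad v_-v_+\mapsto XZv_-,\quad v_-v_-\mapsto0,\\
	\Delta\colon\quad& v_+\mapsto v_-v_++YZv_+v_-,\quad v_-\mapsto v_-v_-,\\
	\tau\colon\quad& v_+v_+\mapsto Xv_+v_+,\quad v_+v_-\mapsto Z^{-1}v_-v_+,\quad v_-v_+\mapsto Zv_+v_-,\quad v_-v_-\mapsto Yv_-v_-.
\end{aligned}
\end{equation}
The chronological TQFT of \cite{Pu,LP} assigns $A^{\otimes k}$ to an ordered collection of $k$ circles. It assigns $\id\otimes\tau\otimes\id$ to a transposition of two consecutive circles, $m\otimes\id$ to the merge of the first two circles, and $\Delta\otimes\id$ to the split of the first circle. The graded tensor product of \cite{Pu,LP} inserts no scalars in these three maps, because $\id$ and $\tau$ have degree zero. Any other saddle is obtained from one of these two by reordering the circles before and after it.

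\subsection{The generalized Khovanov complex}\label{sec:complex}
Let $D$ be an oriented link diagram in the plane with $n$ crossings, $n_-$ of them negative. For $\xi\in\{0,1\}^n$ write $D_\xi$ for the corresponding resolution and $|\xi|:=\sum\xi_i$. Order the circles of every resolution.

Choose an arrow along the overstrand at each crossing. In either resolution of the crossing, one arc contains the tail of the arrow and the other contains its head. When these arcs lie on different circles, the circle through the tail is taken as the first input of $m$ or the first output of $\Delta$.\footnote{The usual arrow joins the arcs of the $0$-resolution, and a quarter turn of it joins the arcs of the $1$-resolution. This is the same information. Turning the other way multiplies every split by $Y$, which does not affect the isomorphism class of the complex.} In this way every edge of the cube $\{0,1\}^n$ receives a linear map.

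A face of the cube is a \emph{ladybug} if its two saddles are attached to one circle of the initial resolution at alternating points. The saddles then lie on opposite sides of that circle, and each of the two paths around the face is a split followed by a merge. Equivalently, when the two crossings are left unresolved, they belong to a two-crossing diagram of the unlink in which an \emph{upper} circle passes twice over a \emph{lower} one.

Call a ladybug \emph{coherent} if its two arrows induce the same orientation of the upper circle, and \emph{incoherent} otherwise. These two kinds are the two exceptional configurations of \cite{ORS}. Indeed, without arrows there is only one ladybug up to isotopy, and in both classifications reversing one arrow changes the kind.

A \emph{sign assignment} $\epsilon$ attaches a unit of $\kk$ to each edge. We use only the following two of its properties.
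\begin{enumerate}
	\item When each edge map is multiplied by its unit, all faces anticommute.
	\item On a ladybug, the products of $\epsilon$ along the two paths have ratio $-\psi$, where $\psi=1$ for all ladybugs of one kind and $\psi=\pi$ for all ladybugs of the other kind.
\end{enumerate}
Which kind has $\psi=1$ is a \emph{convention}, and we allow both. Sign assignments exist for each of them \cite{Pu}.

\begin{definition}
The \emph{generalized Khovanov complex} $C(D)$ is the direct sum of the modules of all resolutions, with $D_\xi$ in homological degree $|\xi|-n_-$. Its differential is the sum of the edge maps multiplied by $\epsilon$.
\end{definition}

This complex is denoted by $\mathcal{F}K\!h(D)$ in \cite{LP}. Its homotopy type is a link invariant \cite{Pu}. The substitution $(X,Y,Z)\mapsto(1,1,\pi)$ is not the one we need; rather, $(X,Y,Z)\mapsto(1,\pi,1)$ gives the \emph{unified} complex $C_\pi(D)$ over the subring $\Zpi:=\Z[\pi]\subset\kk$. Setting further $\pi=1$ or $\pi=-1$ gives the even or the odd Khovanov complex.

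\section{The new basis}\label{sec:basis}

\subsection{Twisted exterior algebras}
For a finite collection of circles $S$, let
\[
	\Lambda(S):=\kk\langle x_a : a\in S\rangle\big/(x_a^2,\ x_ax_b-\pi x_bx_a).
\]
When the circles are numbered $1,\dots,k$, this algebra has a basis of monomials $x_I:=x_{i_1}\cdots x_{i_r}$, where $I=\{i_1<\dots<i_r\}$. Any two linear forms, equal or not, satisfy
\begin{equation}\label{eq:comm}
	uv=\pi vu.
\end{equation}

Suppose $S'$ arises from $S$ by merging circles $a$ and $b$. Let $p\colon\Lambda(S)\to\Lambda(S')$ be the algebra map that identifies $x_a$ with $x_b$. By \eqref{eq:comm} its kernel is $(x_a-x_b)\Lambda(S)$. Since $(x_a+\pi x_b)(x_a-x_b)=0$, the formula
\begin{equation}\label{eq:s}
	s(p(w)):=(x_a+\pi x_b)\,w
\end{equation}
defines a map $s\colon\Lambda(S')\to\Lambda(S)$. Exchanging $a$ and $b$ multiplies $s$ by $\pi$. The map $s$ is injective: we can choose $w$ free of $x_a$, and then the terms of \eqref{eq:s} that contain $x_a$ add up to $x_aw$.

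Let $v_I\in A^{\otimes k}$ be the generator with $v_-$ at the positions in $I$ and $v_+$ elsewhere. We identify $A^{\otimes k}$ with $\Lambda(S)$ by
\begin{equation}\label{eq:basis}
	v_I=(XZ)^{\sum_{i\in I}(k-i)}\,x_I.
\end{equation}

\begin{lemma}\label{lem:basis}
Under \eqref{eq:basis}, a transposition of consecutive circles acts on $\Lambda(S)$ as multiplication by $X$. Moreover, $m\otimes\id=p$ and $\Delta\otimes\id=(XZ)^ks$, where $k$ is the number of input circles and $a$ is the first output circle.
\end{lemma}

\begin{proof}
For one circle we have $v_+=1$ and $v_-=x$. For two circles,
\[
	v_+v_+=1,\qquad v_-v_+=XZx_1,\qquad v_+v_-=x_2,\qquad v_-v_-=XZx_1x_2.
\]
Thus \eqref{eq:tqft} becomes
\begin{align*}
	m\colon\quad& 1\mapsto1,\quad x_1\mapsto x,\quad x_2\mapsto x,\quad x_1x_2\mapsto0,\\
	\Delta\colon\quad& 1\mapsto XZ(x_1+\pi x_2),\quad x\mapsto XZx_1x_2=XZ(x_1+\pi x_2)x_2,\\
	\tau\colon\quad& 1\mapsto X,\quad x_1\mapsto Xx_2,\quad x_2\mapsto Xx_1,\quad x_1x_2\mapsto Xx_2x_1.
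\end{align*}
This is the claim when there are no other circles, since $\tau$ exchanges the numbers of the two circles.

In general, let $u$ be a generator with $r$ factors $v_-$, and let $w\in A^{\otimes l}$. Then $u\otimes w$ corresponds to $(XZ)^{rl}uw$. The map $m$ preserves $r$, and $\tau$ preserves both $r$ and the number of tensor factors, so the other circles contribute nothing to them. The map $\Delta$ raises $r$ by one, so it gains the factor $(XZ)^{k-1}$.
\end{proof}

\subsection{Normal complexes}

\begin{definition}
A \emph{normal complex} over $D$ is a complex $\bigoplus_\xi\Lambda(D_\xi)$, with $\Lambda(D_\xi)$ in degree $|\xi|-n_-$, whose differential is a sum of edge maps such that each is a unit multiple of $p$ or $s$ and all faces anticommute.
\end{definition}

Consider a ladybug in a normal complex. The two crossings cut its circle into four arcs, which belong alternately to the upper and the lower circle. Choose a point $P$ inside one of them. In each of the two middle resolutions, call $a$ the new circle through $P$ and $b$ the other new circle. This identifies the two middle algebras, and the two paths take the form
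\[
	(\beta_1p)\circ(\alpha_1s)\qquad\text{and}\qquad(\beta_2p)\circ(\alpha_2s),
\]
with the same $p$ and $s$ and with units $\alpha_i,\beta_i$. Define
\[
	\rho_P:=-\frac{\alpha_1\beta_1}{\alpha_2\beta_2}.
\]
If the arcs are numbered cyclically, the middle resolutions group them as $12|34$ and $23|41$. Moving $P$ to the next arc therefore exchanges $a$ and $b$ in exactly one of them, and multiplies $\rho_P$ by $\pi$. Hence $\rho_P$ depends only on whether $P$ is on the upper or the lower circle, and
\begin{equation}\label{eq:upper-lower}
	\rho_{\mathrm{lower}}=\pi\,\rho_{\mathrm{upper}}.
\end{equation}

\begin{definition}
A normal complex has \emph{type} $\kappa\in\{1,\pi\}$ if $\rho_{\mathrm{upper}}=\kappa$ for every ladybug.
\end{definition}

The numbering of the paths is irrelevant here, since $\kappa^2=1$. To \emph{rescale} a vertex is to multiply the maps entering it by a unit and the maps leaving it by the inverse. This changes neither the isomorphism class of the complex nor any $\rho_P$.

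\begin{proposition}\label{prop:normal}
The complex $C(D)$ is normal. It has type $1$ if $\psi=1$ on incoherent ladybugs, and type $\pi$ in the other convention.
\end{proposition}

\begin{proof}
Normality follows from Lemma~\ref{lem:basis}. The lemma also shows that reordering the circles of a resolution only rescales the vertex, so we may choose the orders to suit a given ladybug.

Let $c_1,c_2$ be its crossings, with the $i$-th path splitting at $c_i$. Put the ladybug circle first in the initial and the final resolution. In the $i$-th middle resolution put first the circle through the tail at $c_i$, and next the circle through the head. Keep the remaining circles in a fixed order. Set $j=1$ if the ladybug is coherent and $j=0$ otherwise.

Take $P$ on the upper arc that contains the tail at $c_1$. This arc contains the tail at $c_2$ if $j=0$, and the head if $j=1$. So both merges are preceded by $\tau^j$, and the circle through $P$ comes second in the second middle resolution exactly when $j=1$. Before $\epsilon$ is applied, the paths are therefore
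\[
	(X^jp)\circ\big((XZ)^ks\big)\qquad\text{and}\qquad(X^jp)\circ\big(\pi^j(XZ)^ks\big),
\]
where $k$ is the number of circles in the initial resolution. Consequently $\rho_P=\pi^j\psi$.
\end{proof}

\section{Sign assignments revisited}\label{sec:signs}

We compare normal complexes first within one type, and then across the two types.

\begin{lemma}\label{lem:rigid}
Two normal complexes over $D$ of the same type are isomorphic by a rescaling of vertices.
\end{lemma}

\begin{proof}
Their edge maps satisfy $d'_e=c(e)d_e$ for units $c(e)$. We claim that $c$ has the same product along the two paths of any face. For a ladybug, this is the equality of the types.

For any other face, the claim follows from anticommutativity once we know that no nonzero scalar annihilates the composite along a path. Evaluate the composite at $1$. Up to a unit we get:
\begin{itemize}
	\item $1$ or $s(1)$, if the path begins with a merge;
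	\item the image of $1$ under two injective maps, if it consists of two splits;
	\item $p(x_a+\pi x_b)$, if it is a split into $a$ and $b$ followed by a merge.
\end{itemize}
In the last case the merge does not join $a$ to $b$, because the face is not a ladybug, so the two variables stay distinct. In each case no nonzero scalar annihilates the result. This proves the claim.

Any two directed paths from $(0,\dots,0)$ to $\xi$ are related by moves across faces. So the product $\nu(\xi)$ of $c$ along such a path depends only on $\xi$. Multiplication by $\nu(\xi)$ on $\Lambda(D_\xi)$ is the required isomorphism.
\end{proof}

Color the regions of $D$ black and white in checkerboard fashion. Every resolution inherits a coloring, in which each circle $a$ separates a black region $B_a$ from a white region $W_a$. The regions and circles of $D_\xi$ are the vertices and edges of a tree. Hence there are unique linear forms $r_U\in\Lambda(D_\xi)$, one for each region $U$, such that $r_U=0$ for the unbounded region and
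\begin{equation}\label{eq:regions}
	x_a=r_{B_a}-r_{W_a}\qquad\text{for every circle }a.
\end{equation}
There are as many bounded regions as circles, so their forms are a basis of the module of linear forms. Define
\[
	\theta(r_U):=\begin{cases}\pi r_U&\text{if $U$ is black,}\\ r_U&\text{if $U$ is white.}\end{cases}
\]

\begin{lemma}\label{lem:theta}
The map $\theta$ extends to an involution of the algebra $\Lambda(D_\xi)$. For adjacent resolutions, $\theta p=p\theta$. Furthermore, $\theta s=\pi s\theta$ if the region between the two new circles is white, and $\theta s=s\theta$ if it is black.
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $\theta$ respects the relations $x_ax_b=\pi x_bx_a$. Next, $\theta(x_a)=x_a+(\pi-1)r$ with $r=r_{B_a}$. Its square is $(\pi-1)(1+\pi)x_ar+(\pi-1)^2r^2$, which vanishes because $r^2=\pi r^2$. So $\theta$ extends to an algebra map, and $\theta^2=\id$.

Each region $U$ of the diagram $D$ lies in a region of any given resolution. Write $r_U$ also for the form of that region. These forms are determined by the condition at infinity and by \eqref{eq:regions}, read across each edge of $D$. The map $p$ carries these equations for one resolution to the equations for the other, so $p(r_U)=r_U$. Therefore $\theta p=p\theta$.

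Let $a,b$ be the circles created by a split. If the region between them is white, then $W_a=W_b=W$ and
\[
	x_a+\pi x_b=r_{B_a}+\pi r_{B_b}-(1+\pi)r_W,
\]
which $\theta$ multiplies by $\pi$. If it is black, then $B_a=B_b=B$ and
\[
	x_a+\pi x_b=(1+\pi)r_B-r_{W_a}-\pi r_{W_b},
\]
which $\theta$ fixes. The last assertion now follows from \eqref{eq:s} and $\theta p=p\theta$.
\end{proof}

\begin{theorem}\label{thm:unique}
Any two normal complexes over $D$, each of type $1$ or $\pi$, are isomorphic. In particular, the isomorphism class of $C(D)$ depends neither on the choices in Section~\ref{sec:complex} nor on the convention.
\end{theorem}

\begin{proof}
Conjugate the differential of a normal complex by $\theta$. By Lemma~\ref{lem:theta} the result is normal: some splits are multiplied by $\pi$ and nothing else changes. The two saddles of a ladybug lie on opposite sides of a circle, hence in regions of opposite colors. The region between the circles created by a split has the color opposite to that of the region containing the saddle. So exactly one of $\alpha_1,\alpha_2$ is multiplied by $\pi$, and conjugation by $\theta$ exchanges the two types. Now apply Lemma~\ref{lem:rigid} and Proposition~\ref{prop:normal}.
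\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Reduction of parameters}
The proof of duality does not need this subsection. We include it because the decomposition in \cite[Theorem 5.4 and Proposition 5.5]{LP} is now immediate.

\begin{theorem}\label{thm:reduction}
Let $\varphi$ be a ring endomorphism of\/ $\kk$ with $\varphi(\pi)=\pi$. Extension of scalars along $\varphi$ does not change the isomorphism class of $C(D)$. In particular,
\[
	C(D)\cong C_\pi(D)\otimes_{\Zpi}\kk=\bigoplus_{(i,j)\in\Z_2\times\Z}X^iZ^j\,C_\pi(D).
\]
\end{theorem}

\begin{proof}
In the monomial bases, the matrices of $p$ and $s$ have entries in $\Zpi$, which $\varphi$ fixes. Applying $\varphi$ to the matrices of a normal complex of type $\kappa$ thus gives a normal complex of type $\kappa$, and Lemma~\ref{lem:rigid} applies. For the second statement take $\varphi\colon(X,Y,Z)\mapsto(1,\pi,1)$.
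\end{proof}

\begin{corollary}
Every specialization of $C(D)$ along a ring map $\kk\to\Z$ is isomorphic to the even Khovanov complex if $XY\mapsto1$, and to the odd one if $XY\mapsto-1$.\qed
\end{corollary}

\subsection{Duality}
Let $D^!$ be the diagram $D$ with all crossings switched. For a complex $C$ of free modules over a ring $R$, put $(C^*)^i:=\Hom_R(C^{-i},R)$, with the transposed differential.

Let $S$ be an ordered collection of $k$ circles. Write $\tr\colon\Lambda(S)\to\kk$ for the coefficient of $x_1\cdots x_k$, and $v\mapsto\bar v$ for the anti-automorphism of $\Lambda(S)$ that fixes each $x_a$. The \emph{Hodge pairing} is
\[
	\langle u,v\rangle:=\tr(u\bar v).
\]
It is perfect, because $\langle x_I,x_J\rangle$ is a power of $\pi$ when $J$ is the complement of $I$ and is zero otherwise. Reordering the circles multiplies it by a power of $\pi$. Since $v\bar u=\overline{u\bar v}$, and reversal multiplies the top monomial by $\pi^{\binom k2}$, we have
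\begin{equation}\label{eq:sym}
	\langle v,u\rangle=\pi^{\binom k2}\langle u,v\rangle.
\end{equation}
Define the adjoint $f^\dagger$ of a linear map $f$ by $\langle f^\dagger u,v\rangle=\langle u,fv\rangle$.

\begin{lemma}\label{lem:adjoint}
Let $S'$ have $k$ circles and arise from $S$ by merging $a$ and $b$. Order $S$ with $a,b$ first and $S'$ with the merged circle first, the other circles following in the same order. Then $p^\dagger=s$ and $s^\dagger=\pi^kp$.
\end{lemma}

\begin{proof}
The map $s$ raises the degree of monomials by one and sends the top monomial to the top monomial, so $\tr\circ s=\tr$. By \eqref{eq:s} we have $s(u)w=s(u\,p(w))$. Hence
\[
	\langle su,v\rangle=\tr\big(s(u)\bar v\big)=\tr s\big(u\,\overline{pv}\big)=\langle u,pv\rangle.
\]
Applying \eqref{eq:sym} to both sides gives $\langle v,su\rangle=\pi^{\binom{k+1}2+\binom k2}\langle pv,u\rangle=\pi^k\langle pv,u\rangle$.
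\end{proof}

\begin{theorem}[Mirror duality]\label{thm:duality}
For every link diagram $D$ there is an isomorphism of complexes of\/ $\kk$-modules
\[
	C(D^!)\cong C(D)^*,
\]
whichever arrows, sign assignments and conventions are used on the two sides. The same holds after extension of scalars along any ring map $\kk\to R$, in particular for the unified and the odd Khovanov complex.
\end{theorem}

\begin{proof}
Put $\bar\xi:=(1,\dots,1)-\xi$. Then $D^!_{\bar\xi}=D_\xi$, and the cube of $D^!$ is that of $D$ with all edges reversed. Identify $\Lambda(D^!_{\bar\xi})$ with $\Lambda(D_\xi)^*$ by $u\mapsto\langle u,\cdot\,\rangle$. The homological degrees agree, because $D^!$ has $n-n_-$ negative crossings and $|\bar\xi|-(n-n_-)=-(|\xi|-n_-)$.

The edge maps of $C(D)^*$ become the adjoints of those of $C(D)$, and the faces still anticommute. Changing the order of circles used for the pairing only rescales a vertex, so we may choose the orders to suit a given edge or face. Lemma~\ref{lem:adjoint} then shows that $C(D)^*$ is a normal complex over $D^!$.

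The ladybugs of $D^!$ are those of $D$ read backwards. Fix one, together with a point $P$, and order both middle resolutions with $a,b$ first. By Lemma~\ref{lem:adjoint}, the adjoint of the path $(\beta_ip)\circ(\alpha_is)$ is $(\pi^k\alpha_ip)\circ(\beta_is)$. So $\rho_P$ is the same in $C(D)^*$ as in $C(D)$. The upper circle in $D^!$ is the lower circle in $D$. If $C(D)$ has type $\kappa$, it follows from \eqref{eq:upper-lower} that $C(D)^*$ has type $\pi\kappa$. By Proposition~\ref{prop:normal} and Theorem~\ref{thm:unique}, it is isomorphic to $C(D^!)$.

Finally, dualizing commutes with extension of scalars for finitely generated free modules.
\end{proof}

When both sides use the same convention, the isomorphism we have constructed is
\[
	\Lambda(D_\xi)\ni u\longmapsto\nu(\bar\xi)\,\langle\theta u,\cdot\,\rangle\in\Lambda(D_\xi)^*,
\]
with units $\nu(\bar\xi)$ computed along paths as in Lemma~\ref{lem:rigid}. For opposite conventions one omits $\theta$. The map pairs monomials of degree $r$ on $k$ circles with monomials of degree $k-r$, so it reverses the usual quantum grading. For the odd homology of a link $L$, the universal coefficient theorem now gives
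\[
	\OKh^{i,j}(L^!)\cong\Hom\big(\OKh^{-i,-j}(L),\Z\big)\oplus\Ext\big(\OKh^{1-i,-j}(L),\Z\big).
\]

\begin{remark}
The involution $\theta$ cannot be replaced by a diagonal map when $D$ has a ladybug. Indeed, $-\rho_P$ is the ratio of the products of matrix entries along two sequences of generators $1\mapsto x_a\mapsto p(x_a)$ with common ends. It is therefore unchanged when individual generators are multiplied by units. A diagonal formula for the duality, such as the one that closes \cite{LP}, must thus be read either with opposite conventions on the two sides, or with the mirror drawn by reflecting the plane, which keeps upper circles upper.
\end{remark}

\end{document}
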